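\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\We}{W_{\varepsilon}}
\newcommand{\Whe}{\widehat{W}_{\varepsilon}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Qu}{Q_{\mathrm{u}}}
\newcommand{\Rx}{R_{\mathrm{x}}}

\begin{document}

\title{A Short Proof That the Expurgated Error Exponent\\ is Not Universally Achievable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the question of whether one sequence of codes can attain the expurgated exponent of every discrete memoryless channel. Moeini, Dalai and Guill\'en i F\`abregas recently showed that it cannot, and we give a shorter proof of their theorem. We view each of their two channels as a pair of wires, one a binary symmetric channel and the other a source of fair coin flips. The error probabilities of any length-$n$ code on the two channels add up to at least $2^{-n}$, whatever the crossover probability, while the expurgated exponent grows without bound as the crossover probability vanishes. This argument works directly at positive rates, and treats average and maximal error together. In addition, we recover the failure of maximum mutual information decoding, and we determine the exact rates at which universality fails for these channels under equiprobable inputs.
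\end{abstract}

\section{Introduction}

Two classical lower bounds on the reliability function of a discrete memoryless channel (DMC) are the random-coding exponent and the expurgated exponent \cite{gallager,ck}. The first is tight at high rates. The second comes from discarding the worst codewords of a random code, and is tight as the rate tends to zero \cite{sgb}.

The random-coding exponent can be attained without knowing the channel. Once the input distribution is fixed, one codebook and the maximum mutual information (MMI) decoder serve every DMC \cite[Thm.~10.8]{ck}. Csisz\'ar and K\"orner \cite{graph} asked whether the expurgated exponent has the same property. Tamir and Merhav \cite{tm} stated that the stochastic mutual information (SMI) decoder attains it on every DMC. Moeini, Dalai and Guill\'en i F\`abregas \cite[Thm.~2]{mdg} then answered the question in the negative. They found an input distribution, two DMCs and a positive threshold such that, at each positive rate below the threshold, no sequence of codes attains the expurgated exponent on both channels. They also showed that MMI and SMI decoding fail on each channel separately. Related losses from universality are known for erasure and list decoding \cite{hwm} and for classical-quantum channels \cite{whmc}.

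The proof in \cite{mdg} is the only earlier one we know. It builds a particular output sequence from two codewords and distinguishes cases according to how that sequence is decoded. The resulting converse exponent depends on the noise level. It is compared with the zero-rate limit of the expurgated exponent, and the comparison is carried to positive rates by a one-dimensional formula and continuity. Average error requires a further argument.

In this work, we replace these steps by two inequalities. The first says that no code has an exponent above $\log 2$ on both channels, \emph{regardless of the noise level}. It uses only the fact that a probability is at most one. Since this ceiling is fixed, there is no need to evaluate the expurgated exponent: it is enough to know that it is unbounded, and this follows from Fano's inequality. The proof needs no special output sequence, case distinction or zero-rate limit. It covers all the channels and rates of \cite[Thm.~2]{mdg}, and it allows the threshold to be any rate below the input entropy.

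The channels are those of \cite{mdg}, as is the idea of confusing one message on the first channel with another message on the second. Bounding two error probabilities through a common minorant is the standard two-point method of hypothesis testing \cite{lecam}. The picture of noise imitating a codeword is familiar from arbitrarily varying channels \cite{bbt}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the entire proof of the main theorem. The other two sections are supplements. Section~\ref{sec:mmi} treats MMI and SMI decoding, and Section~\ref{sec:exact} finds the exact rate threshold.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and sequences are set in boldface. We write $h$ for the binary entropy function and $h^{-1}$ for the inverse of its restriction to $[0,1/2]$. The equiprobable distribution on $\{0,1\}$ is $\Qu$.

A code of length $n$ and rate $\frac1n\log M$ consists of codewords $\bs{x}_1,\ldots,\bs{x}_M$ and a decoder $\phi$, which may be randomized. On a DMC $W$, its error probability for message $m$ is $p_{e,m}(W)$. The average and the maximum over $m$ are $p_e(W)$ and $p_{e,\max}(W)$. The exponent of a sequence of codes on $W$ is $\liminf_n-\frac1n\log p_e(W)$.

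For an input distribution $Q$, the expurgated exponent is
\begin{align}\label{eq:ex}
\Eex(R,Q,W)\triangleq\min_{\substack{P_X=P_{\bar X}=Q\\ I(X;\bar X)\le R}}
\mathbb{E}\big[d_W(X,\bar X)\big]+I(X;\bar X)-R,
\end{align}
where the minimum is over joint distributions of $(X,\bar X)$ and $d_W(x,\bar x)\triangleq-\log\sum_y\sqrt{W(y|x)W(y|\bar x)}$. We use the same notion of universality as \cite{mdg}, which comes from \cite[Def.~10.7]{ck}.

\begin{definition}\label{def:univ}
Let $\mathcal W$ be a family of DMCs with common alphabets. A function $E^*$ on $\mathcal W$ is \emph{universally attainable} over $\mathcal W$ at rate $R>0$ if, for each $\delta>0$ and all large $n$, some length-$n$ code of rate at least $R-\delta$ satisfies
\begin{align}
p_{e,\max}(W)\le e^{-n(E^*(W)-\delta)}\qquad\text{for all }W\in\mathcal W.
\end{align}
\end{definition}

The following consequence of the universality of the random-coding exponent is needed only in Section~\ref{sec:exact}. The function in it is Gallager's bound with parameter $\rho=1$, which never exceeds the random-coding exponent \cite[Ch.~5]{gallager}, \cite[Ch.~10]{ck}.

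\begin{theorem}[{see \cite[Thm.~10.8]{ck}}]\label{thm:ck}
For each $Q$ and $R>0$, the function
$W\mapsto-\log\sum_y\big(\sum_xQ(x)\sqrt{W(y|x)}\big)^2-R$
is universally attainable at rate $R$ over all DMCs with the given alphabets.
\end{theorem}

\section{The Counterexample}\label{sec:main}

In this section, we show that no code has an exponent above $\log 2$ on both channels of a certain pair, and that their common expurgated exponent can be made arbitrarily large.

Let $V$ be the binary symmetric channel with crossover probability $\varepsilon\in(0,1/2)$. Define two channels with input $x\in\{0,1\}$ and output $(y,z)\in\{0,1\}^2$ by
\begin{align}\label{eq:channels}
\We(y,z|x)=\tfrac12V(y|x),\qquad \Whe(y,z|x)=\tfrac12V(z|x).
\end{align}
These are the channels of \cite{mdg}, with the output letters $a,b,c,d$ written as $00,01,10,11$. Think of $y$ and $z$ as two wires. One is live, the other emits coin flips, and the receiver does not know which is which.

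Take any code with $M\ge2$ and any two messages $m\ne m'$. If both wires were live and carried these two messages, the output would have the distribution
\begin{align}
P(\bs y,\bs z)\triangleq V^n(\bs y|\bs x_m)\,V^n(\bs z|\bs x_{m'}).
\end{align}
Each factor is at most one, so both $\We^n(\cdot|\bs x_m)$ and $\Whe^n(\cdot|\bs x_{m'})$ are pointwise at least $2^{-n}P$. The decoder cannot output both $m$ and $m'$, and therefore
\begin{align}
p_{e,m}(\We)+p_{e,m'}(\Whe)\ge2^{-n}\big(P[\phi\ne m]+P[\phi\ne m']\big)\ge2^{-n}.
\end{align}
Averaging over all pairs $m\ne m'$ gives
\begin{align}\label{eq:converse}
p_e(\We)+p_e(\Whe)\ge2^{-n}.
\end{align}

We turn to the expurgated exponent. It is the same for the two channels, since both have $d_W(x,x)=0$ and $d_W(0,1)=d_W(1,0)=d_\varepsilon\triangleq-\log\big(2\sqrt{\varepsilon(1-\varepsilon)}\big)$. Let $R<H(Q)$, let $(X,\bar X)$ be feasible in \eqref{eq:ex}, and put $\alpha=\mathbb P[X\ne\bar X]$. Fano's inequality gives $h(\alpha)\ge H(X|\bar X)\ge H(Q)-R$. The objective in \eqref{eq:ex} is at least $\alpha d_\varepsilon-R$, so
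\begin{align}\label{eq:fano}
\Eex(R,Q,\We)\ge d_\varepsilon\,h^{-1}\big(H(Q)-R\big)-R.
\end{align}
The right-hand side decreases with $R$ and tends to infinity as $\varepsilon\downarrow0$. Hence, for any $R_0<H(Q)$, a small enough $\varepsilon$ makes $\Eex(R,Q,\We)>\log2$ for all $R\in(0,R_0]$.

Whenever $\Eex(R,Q,\We)>\log 2$, universal attainability with a small $\delta$ would provide codes with $M\ge2$ and error probability $o(2^{-n})$ on both channels. This contradicts \eqref{eq:converse}, and we have proved the main theorem.

\begin{theorem}\label{thm:main}
Let $Q$ be a distribution on $\{0,1\}$. The function $W\mapsto\Eex(R,Q,W)$ is not universally attainable over $\{\We,\Whe\}$ at any rate $R>0$ for which $\Eex(R,Q,\We)>\log2$. Given any $R_0\in(0,H(Q))$, this is the case for all $R\in(0,R_0]$ once $\varepsilon>0$ is small enough. The same statements hold with average error in place of maximal error in Definition~\ref{def:univ}.
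\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm.~2]{mdg}, with the same channels and at least the same rates. The threshold there is defined by the inequality $\Eex>\log\frac{2}{1-\varepsilon}$, which implies $\Eex>\log2$. For $Q=\Qu$, the right-hand side of \eqref{eq:fano} tends to $d_\varepsilon/2$ as $R\downarrow0$. We thus obtain a positive threshold whenever $\varepsilon(1-\varepsilon)<1/64$, that is, for $\varepsilon<0.01587\ldots$, compared with $\varepsilon<0.01493\ldots$ in \cite{mdg}. For these $\varepsilon$ the zero-rate exponent is not universally attainable either, because \eqref{eq:converse} holds for every $M\ge2$.
\end{remark}

\section{The Counterexample for MMI Decoding}\label{sec:mmi}

In this section, we recover the result of \cite[Sec.~IV]{mdg} that MMI and SMI decoding fail even if the encoder knows the channel. Let the \emph{score} $I_m$ of message $m$ be the empirical mutual information between $\bs x_m$ and the output sequence. The MMI decoder selects a message of largest score, and the SMI decoder selects $m$ with probability proportional to $e^{nI_m}$.

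Swapping the two wires turns $\We$ into $\Whe$. It only relabels the output letters, so it changes no score. A decoder that sees the output only through the scores therefore has the same error probability on both channels, and \eqref{eq:converse} becomes
\begin{align}\label{eq:sym}
p_e(\We)=p_e(\Whe)\ge2^{-n-1}.
\end{align}
This settles SMI decoding, and MMI decoding with ties broken by index or at random. Invariance of the decoder under output symmetries is also exploited in \cite{whmc}.

The result in \cite{mdg} allows any tie-breaking rule, including one adapted to the channel. To cover such rules we exhibit strict errors, using a variant of the argument given there. By symmetry it suffices to consider $\We$. Let $\bs x^*$ be a codeword of largest empirical entropy $H^*$. At most four words are letter-by-letter functions of $\bs x^*$. If $\bs x_m$ is not one of them, there are positions $i,j$ at which $\bs x^*$ has equal letters and $\bs x_m$ has different letters. When $m$ is sent, the event $\{\bs Z=\bs x^*,\ Y_i=Y_j\}$ has probability $c\triangleq2\varepsilon(1-\varepsilon)2^{-n}$. On this event the output determines $\bs x^*$ letter by letter, but not $\bs x_m$. Hence $\bs x^*$ scores $H^*$ while $I_m<H^*$, and so $p_{e,m}(\We)\ge c$.

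The remaining messages use at most four distinct codewords, so their probabilities of correct decoding add up to at most four. Summing over all messages gives
\begin{align}\label{eq:ties}
p_e(\We)\ge\Big(1-\frac4M\Big)\,2\varepsilon(1-\varepsilon)\,2^{-n}.
\end{align}
Together, \eqref{eq:sym} and \eqref{eq:ties} prove the following.

\begin{theorem}\label{thm:mmi}
Under SMI decoding, or MMI decoding with any tie-breaking rule, every sequence of codes with $M\ge5$ has exponent at most $\log2$ on each of $\We$ and $\Whe$. In particular, these decoders fail to attain $\Eex(R,Q,\We)$ on either channel whenever it exceeds $\log2$.
\end{theorem}

\section{The Exact Rate Threshold}\label{sec:exact}

It is observed in \cite{mdg} that, at $\varepsilon=0$, the converse exponent equals the zero-rate random-coding exponent. This reflects the fact that the dead wire acts as a random codeword which cannot be expurgated. We now show that, for every $\varepsilon\in(0,1/2)$, no gain over random coding is possible at the rates where expurgation would help. Put
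\begin{align}
b=2\sqrt{\varepsilon(1-\varepsilon)},\qquad \alpha^*=\frac b{1+b},\qquad E_0=\log\frac2{1+b},\qquad \Rx=\log2-h(\alpha^*).
\end{align}

For $Q=\Qu$, a joint distribution in \eqref{eq:ex} is determined by $\alpha=\mathbb P[X\ne\bar X]$, and $I(X;\bar X)=\log2-h(\alpha)$. With $D$ denoting binary relative entropy, we have $\alpha d_\varepsilon+\log2-h(\alpha)=E_0+D(\alpha\|\alpha^*)$. Thus
\begin{align}\label{eq:exu}
\Eex(R,\Qu,\We)=E_0-R+\min_{\alpha:\ \log2-h(\alpha)\le R}D(\alpha\|\alpha^*).
\end{align}
For $R\ge\Rx$ the minimum is zero. The function in Theorem~\ref{thm:ck} equals $E_0-R$ on both channels, so the expurgated exponent is universally attainable at these rates. For $R<\Rx$ the minimum is positive, and it remains to show that nothing above $E_0-R$ is attainable on both channels.

Consider a code with $M$ messages. We may take its decoder to be deterministic, since a randomized decoder is a mixture of deterministic ones. Fix $k\in\{0,\ldots,n\}$, put $s=\binom nk$, and assume that $Ms\le2^n$. Let $B_m$ be the set of words at Hamming distance $k$ from $\bs x_m$, and let $A=\bigcup_mB_m$. Give each triple $(m,\bs y,\bs z)$ the weight $\mathbf 1\{\bs y\in B_m\}+\mathbf 1\{\bs z\in B_m\}$, so that the total weight is $2^{n+1}Ms$.

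For a given output $(\bs y,\bs z)$, only the triple with $m=\phi(\bs y,\bs z)$ is decoded correctly. Its weight is positive only if $\bs y\in A$ or $\bs z\in A$, and it is two only if $(\bs y,\bs z)\in\bigcup_mB_m\times B_m$. The correctly decoded triples therefore have total weight at most
\begin{align}
2^{n+1}|A|-|A|^2+Ms^2\le2^{n+1}Ms-M^2s^2+Ms^2,
\end{align}
where we used $|A|\le Ms\le2^n$ and the fact that $2^{n+1}t-t^2$ increases on $[0,2^n]$. This leaves weight at least $M(M-1)s^2$ on errors. Each unit of that weight contributes $M^{-1}2^{-n}\varepsilon^k(1-\varepsilon)^{n-k}$ to $p_e(\We)$ or to $p_e(\Whe)$. Hence
\begin{align}\label{eq:count}
p_e(\We)+p_e(\Whe)\ge(M-1)\,2^{-n}\binom nk^2\varepsilon^k(1-\varepsilon)^{n-k}.
\end{align}

Choose $k=\lfloor n\tau\rfloor$ with $\tau=\sqrt\varepsilon/(\sqrt\varepsilon+\sqrt{1-\varepsilon})$. Then $s=e^{nh(\tau)+o(n)}$ and
\begin{align}
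2h(\tau)+\tau\log\varepsilon+(1-\tau)\log(1-\varepsilon)=2\log\big(\sqrt\varepsilon+\sqrt{1-\varepsilon}\big)=\log(1+b),
\end{align}
so the right-hand side of \eqref{eq:count} is $(M-1)e^{-nE_0+o(n)}$. Moreover, $\alpha^*=2\tau(1-\tau)$ lies in $(\tau,1/2)$, which gives $\Rx<\log2-h(\tau)$.

Now suppose that the expurgated exponent is universally attainable at a rate $R<\Rx$, and let $0<\delta<R$. From each code provided by Definition~\ref{def:univ}, keep $M=\lceil e^{n(R-\delta)}\rceil$ messages, and redirect all other decoder outputs to one of them. This does not increase the maximal error probabilities. For large $n$ we have $Ms\le2^n$, so \eqref{eq:count} yields $\Eex(R,\Qu,\We)-\delta\le E_0-R+\delta$. Letting $\delta\downarrow0$ contradicts \eqref{eq:exu}. We conclude as follows.

\begin{theorem}\label{thm:exact}
For every $\varepsilon\in(0,1/2)$, the function $W\mapsto\Eex(R,\Qu,W)$ is universally attainable over $\{\We,\Whe\}$ at rate $R>0$ if and only if $R\ge\Rx$.
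\end{theorem}

For $\varepsilon=0.001$, the exact threshold is $\Rx\approx0.675$ bits per channel use, while the threshold obtained in \cite{mdg} is about $0.1865$.

\end{document}
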